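\documentclass[aps,prl,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Spin Glass in a Field: Zero-Temperature Fixed Points down to Six Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Migdal-Kadanoff renormalisation group with large cells yields a
transition for the Ising spin glass in a field in every dimension $d\ge6$. The two
zero-temperature fixed points behind this transition had been found numerically, with
cells of side two and only above eight dimensions. For cells of side $b$, with
$p=b^{d-1}$ branches and fields moved to the middle of each branch, we show that the
transition appears at $p\simeq(2/\pi)b^5$. The lower critical dimension therefore tends
to six. We construct both fixed points and obtain the critical field and the exponents
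in closed form as $b\to\infty$. The stiffness exponent of the ordered phase tends to
$(d-6)/2$.
\end{abstract}

\maketitle

Whether a spin glass (SG) can order in a magnetic field is the question on which the two
main theories of these systems disagree most sharply. Mean-field theory predicts an
ordered phase below the de Almeida-Thouless (AT) line \cite{AT}. Droplet theory predicts
that any field, however weak, produces a paramagnet \cite{droplet}. For short-range
interactions the issue is still open, and it is usually phrased in terms of the lowest
dimension $d_L$ in which a transition survives.

Perturbative field theory finds no suitable fixed point (FP) below six dimensions at one
loop \cite{BR}, which has been read as evidence for $d_L=6$ \cite{MB}. A strong-coupling
FP appears at higher order \cite{CY}, and the expansion around the Bethe solution finds a
zero-temperature FP just below eight dimensions \cite{Bethe}. Series expansions and
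simulations support a transition in $d=6$ \cite{six}, while the evidence below six is
conflicting \cite{below}. Replica symmetry breaking in a field has recently been proved
for long-range chains, without information on the critical behaviour \cite{FPR}.

The closest work is that of Angelini and Biroli \cite{AB,AB2}. They iterated numerically
the Migdal-Kadanoff (MK) renormalisation group (RG), with the field-moving rule of
Drossel, Bokil and Moore \cite{DBM} and cells of side $b=2$. They discovered two
zero-temperature FPs: one for the ordered phase (SGH) and one for the transition
(SGH$_c$). Both were found only for $d\ge8.066$, and $d_L\simeq8$ has since been quoted
as the prediction of the method \cite{review}. They also reduced the equations for SGH at
$d\to\infty$ to a map of one variable, following Gardner's treatment of zero field
\cite{Gardner}. That map does not contain SGH$_c$. Rigorous results on MK spin-glass
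order in zero field are given in \cite{CE,Pei}.

In this work we solve the MK-RG in a field in a different limit, that of large cells at
fixed dimension. We prove that both FPs then exist for all $d\ge6$, including $d=6,7,8$
where $b=2$ gives none. For $3\le d<6$ we prove that the low-temperature flow ends in the
paramagnet in every non-zero field. We first define the recursion and explain the
mechanism, then state the result and discuss the exponents. Complete proofs are in the
Supplementary Information (SI).

A link is a triple $\xi=(J,h_L,h_R)$ with energy
$-(J\sigma\sigma'+h_L\sigma+h_R\sigma')$. As in \cite{DBM}, the external field is shared
among the ends of the links. Initially $J,h_L,h_R$ are independent centred Gaussians with
standard deviations $1,h,h$. Let $b$ be even and $d=1+\ln p/\ln b$. One RG step takes
$pb$ independent links and arranges them in $p$ parallel chains of length $b$. Chain $0$
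is the edge of the cell, and its fields stay in place. In each of the other chains, which
we call moved, all $2b$ fields are put on the middle spin with independent random signs.
Summing over the inner spins of chain $i$ at temperature $T$ produces a coupling $j_i$
and end fields $a_{L,i},a_{R,i}$. The renormalised link is
\begin{equation}
J'=\sum_{i=0}^{p-1}j_i,\qquad
h_L'=h_L^{(1)}+\sum_{i=0}^{p-1}a_{L,i},\qquad
h_R'=h_R^{(b)}+\sum_{i=0}^{p-1}a_{R,i},
\label{RG}
\end{equation}
where $(1)$ and $(b)$ denote the first and last links of chain $0$.

The random signs keep the law of the links exactly gauge invariant. They do not alter the
law of the absolute values that a chain produces. Apart from them, Eq.~(\ref{RG}) at
$b=2$ is the recursion of \cite{AB,AB2}, with the bare field placed on links instead of
sites. The rule also meets the two requirements of \cite{DBM}: weak fields add up when
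the couplings are strong, and fields stop growing when the couplings vanish. We write
$v_J$ and $v_h$ for the standard deviations of $J$ and $h_L$.

Let us explain where six dimensions come from. At $T=0$ each half of a moved chain acts
as its weakest bond. If $J$ is nearly Gaussian, the strength of that bond is exponentially
distributed with mean $\mu=\sqrt{2\pi}\,v_J/b$. The middle spin feels a field of width
$\Gamma=\sqrt{2b}\,v_h$. When $\Gamma\gg\mu$ this spin is almost always pinned, so the
chain transmits no coupling and exerts a field of variance $2\mu^2$ on each end. Only a
fraction of order $\mu/\Gamma$ of the chains transmits a coupling. One finds
\begin{equation}
v_J'^2\simeq\sqrt{2/\pi}\;p\,\mu^3/\Gamma,\qquad v_h'^2\simeq v_h^2+2p\mu^2 .
\end{equation}
In terms of
\begin{equation}
K=\frac{2\pi p}{b^5}=2\pi b^{\,d-6},\qquad z=\sqrt2\,Kb^{3/2}\,\frac{v_J}{v_h},
\end{equation}
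the two variances are multiplied by $z$ and by $1+z^2/K$, so that
\begin{equation}
z'\simeq\Phi(z)=z\sqrt{\frac{z}{1+z^2/K}} .
\label{Phi}
\end{equation}
For $K<4$ this map drives $z$ to zero. For $K>4$ it has a stable FP $\lambda_+$ and an
unstable FP $\lambda_-$,
\begin{equation}
\lambda_\pm=\tfrac12\left(K\pm\sqrt{K^2-4K}\right),\qquad 1<\lambda_-<2<\lambda_+ .
\end{equation}
At either FP the number of transmitting chains is at least of order $b^2$. This is why a
Gaussian description now reaches the critical point as well.

Turning this argument into a proof requires control of the distributions on the small
scale $\mu$, uniformly over infinitely many RG steps. The result is the following, where
$X\approx Y$ means $|X/Y-1|\le\varepsilon$.

\medskip\noindent{\bf Theorem.} {\it Fix $D\ge2$ and $0<\varepsilon<1$. There is $b_0$
such that the following holds for all even $b\ge b_0$, all integers $b^2\le p\le b^D$ and
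all $0\le T\le b^{-3D-9}$.

(i) If $K\ge4+\varepsilon$, the $T=0$ recursion has two distinct FPs, that is, laws for
which $\xi'$ is distributed as $b^{\theta}\xi$. They satisfy
$b^{2\theta}-1\approx\lambda_\pm-1$ and $v_h/v_J\approx\sqrt2\,b^{3/2}\lambda_\mp$. The
upper sign refers to SGH and the lower one to SGH$_c$.

(ii) Let $K\ge4+\varepsilon$ and $h_c=\sqrt2\,b^{3/2}\lambda_+$. If
$0<h\le(1-\varepsilon)h_c$, then at all sufficiently late steps
$v_h/v_J\approx\sqrt2\,b^{3/2}\lambda_-$, and both variances diverge, growing by a factor
$\approx\lambda_+$ per step. If $h\ge(1+\varepsilon)h_c$, then $v_J\to0$. For each $T$
there is an intermediate $h$ for which $v_h/v_J\approx h_c$ at every step and
$v_J\to\infty$.

(iii) If $K\le4-\varepsilon$, then $v_J\to0$ for every $h>0$.}

\medskip
The threshold $K=4$ is $p=(2/\pi)b^5$. Since $2\pi>4$, dimension six itself lies on the
ordered side, with $\lambda_\pm=\pi\pm\sqrt{\pi^2-2\pi}$. Part (ii) locates the
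low-temperature end of the AT line. It also shows that $T/v_J\to0$ along a critical
trajectory, so the transition keeps its zero-temperature character at $T>0$.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c||c|c|}
\hline
 & $b^{2\theta}$ & $v_h/v_J$ & $b^{x}$ & $b^{1/\nu}$ & $\lim\theta$ & $\lim x$\\
\hline\hline
SGH & $\lambda_+$ & $\sqrt2\,b^{3/2}\lambda_-$ & $3\lambda_+b^3/4\pi$ & -- &
$(d-6)/2$ & $d-3$\\ \hline
SGH$_c$ & $\lambda_-$ & $\sqrt2\,b^{3/2}\lambda_+$ & $3\lambda_-b^3/4\pi$ &
$1/2+1/\lambda_-$ & $0^+$ & $3$\\ \hline
\end{tabular}
\caption{Leading behaviour as $b\to\infty$ at fixed $d\ge6$.}
\label{Tab}
\end{table}

We next turn to the three exponents of a zero-temperature FP, collected in
Table~\ref{Tab}. The stiffness $\theta$ follows from part (i). At SGH$_c$ it is small but
strictly positive, and behaves as $b^{6-d}/(4\pi\ln b)$ for $d>6$. The exponent $x$ is
defined as in \cite{AB}, by the growth in one step of a weak attraction between two
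replicas. We compute it in the SI. Its limit $d-3$ at SGH gives an analytic counterpart
to the finding of \cite{AB} that $x<d$ in the ordered phase. The entry for $\nu$ is
$\Phi'(\lambda_-)$, and it refers to taking $b\to\infty$ before $h\to h_c$.

Since $1/\lambda_++1/\lambda_-=1$, the two stiffness exponents obey, for large $b$,
\begin{equation}
b^{-2\theta_{SGH}}+b^{-2\theta_{SGH_c}}\to1 .
\end{equation}
This relation has no free parameter, and it works well even at $b=2$. The exponents
published in \cite{AB} for $d=8.066$, $9.229$ and $9.966$ give $0.93$, $0.96$ and $0.98$
for the left-hand side.

Some remarks on the scope of these results are in order. The theorem concerns the
recursion (\ref{RG}), which is an approximation to the hypercubic lattice, and $b_0$ is
not explicit. We confine the flow to small neighbourhoods of the FP values, but we do not
prove uniqueness or convergence inside those neighbourhoods. The choice of rule also
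matters. If the moved fields are left on $l$ inner spins, a chain needs $l$
near-cancellations to transmit a coupling, and power counting gives
$(v_h/v_J)'\propto(v_h/v_J)^{l/2}$. The contraction that stabilises SGH is thus special
to $l=1$, which is automatic at $b=2$ and is preserved by our rule. We expect, without
having proved it, that rules which spread the fields lose the FPs at large $b$.

In summary, the zero-temperature scenario of \cite{AB} is not confined to $d>8$. With
large cells it holds rigorously down to $d=6$, and fails in every fixed dimension between
three and six. It would be interesting to know whether the agreement with the value
$d_L=6$ proposed in \cite{MB} is more than a coincidence, and how fast $d_L$ approaches
six at intermediate $b$.

\section*{Supplementary Information}

\subsection*{Notation and elementary facts}

Put $v=v_J^2$, $w=v_h^2$, $k=b/2$, $L=D+3$ and
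\[
\mu=\frac{\sqrt{2\pi v}}{b},\quad \Gamma=\sqrt{2bw},\quad r=\frac\Gamma\mu,\quad
y=\frac1{1+r},\quad \varrho=\min(\mu,\Gamma),\quad\text{so that}\quad
z=\frac{\sqrt{8\pi}\,p}{b^2r}.
\]
For one step write $\lambda=v'/v$ and $\lambda_h=w'/w$, so that
$z'=z\sqrt{\lambda/\lambda_h}$. Positive constants $c,C$ do not depend on $b$, $p$, the
step or the law, and $\asymp$ denotes equality up to such constants. Every $o(1)$ is
uniform as $b\to\infty$. To prove uniformity it suffices to treat sequences of laws along
which $r$ has a limit in $[0,\infty]$. The variables $e_1,e_2$ (exponential of mean one)
and $G$ (standard Gaussian) are independent, and $\varphi_X$ is the characteristic
function of $X$.

All link laws are invariant under $(J,h_L,h_R)\to(-J,-h_L,h_R)$ and under
$h_L\leftrightarrow h_R$. So is the output $\zeta=(j,a_L,a_R)$ of a moved chain, thanks to
the random signs. The step therefore preserves these symmetries.

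The coefficients produced by a chain are 1-Lipschitz in each of its couplings and fields.
The coupling $j$ vanishes when any $J$ does, so $|j|\le\min|J|$. Likewise $|a_{L,0}|$ is
at most $|J^{(1)}|$, and at most the sum of the absolute values of the inner fields. Let
$\|\xi\|$ be the maximum minus the minimum of the energy of a link. It dominates $|J|$
and $|h_L|+|h_R|$. Changing one link of chain $0$ by $\delta\xi$ changes $\xi'$ by at most
$\|\delta\xi\|$ in this norm. A superscript $0$ denotes decimation at $T=0$. Since a
chain has $2^{b-1}$ inner configurations, $\|\zeta-\zeta^0\|\le bT$.

In a moved chain, let $m_L,m_R$ be the smallest values of $|J|$ in the two halves. Let
$H=\sum_{i=1}^bs_i$ be the middle field, where $s=\pm h_L\pm h_R$. Decimation gives, up to
a constant,
\begin{equation}
T\ln2\cosh[(A\sigma+B\sigma'+H)/T],\qquad m_L-bT\le|A|\le m_L,\quad m_R-bT\le|B|\le m_R .
\label{chain}
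\end{equation}
Hence $|a_L|\le\min(m_L,|H|)$. At $T=0$, expanding $|A\sigma+B\sigma'+H|$ gives
\begin{equation}
|j^0|=M(m_L,m_R;|H|),\quad |a_L^0|=M(m_L,|H|;m_R),\quad
M(\alpha,\beta;\gamma)=\min\{\alpha,\beta,\tfrac12(\alpha+\beta-\gamma)_+\}.
\label{M}
\end{equation}
Define $f(r)=\E M(e_1,e_2;r|G|)^2$ and $g(r)=\E M(e_1,r|G|;e_2)^2$. With
$e=\min(e_1,e_2)$ one has $\int_{\mathbb R}M(e_1,e_2;|t|)^2dt=2|e_1-e_2|e^2+\frac43e^3$,
which has mean $2$. Dominated convergence gives
\begin{equation}
f(0)=\tfrac12,\quad f(r)\sim\sqrt{2/\pi}/r\ \ (r\to\infty),\qquad
g(r)\sim r^2/2\ \ (r\to0),\quad g(\infty)=2 .
\label{fg}
\end{equation}
By continuity $f\asymp y$ and $g\asymp\min(1,r^2)$. Also $g\le2\min(1,r^2)$.

We use Selberg's functions \cite{Vaaler}. For an interval $I$ and $U>0$ there are
continuous integrable $\chi_-\le1_I\le\chi_+$, with Fourier transforms supported in
$[-U,U]$, such that $\int|\chi_\pm-1_I|=2\pi/U$. Fourier inversion gives, for any $X$ and
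any $S>0$,
\begin{equation}
|\Prob(X\in I)-\Prob(SG\in I)|\le
\Big(\frac{|I|}{2\pi}+\frac1U\Big)\int_{-U}^U|\varphi_X(u)-e^{-S^2u^2/2}|\,du
+\frac{\sqrt{2\pi}}{US}.
\label{Selberg}
\end{equation}

\subsection*{A class of distributions}

We shall propagate three conditions. The first two are
\begin{align}
&\int_{-\Lambda}^{\Lambda}|\varphi_{J/\sqrt v}(t)-e^{-t^2/2}|\,dt\le1/b,
\qquad\text{where }\ b^3\le\Lambda\le b^{L+1},\tag{C1}\\
&\E J^4\le4v^2,\qquad \E h_L^4\le4w^2.\tag{C2}
\end{align}
The third will bound
\[
Q_\xi(u)=\E\,\big|\E[e^{iuh_L}\,|\,J,h_R]\big| ,
\]
which is small when $h_L$ remains spread out given the rest of the link.

\medskip\noindent{\bf Lemma 1.} {\it Assume (C1), (C2) and $T\le b^{-3}\sqrt v$. Then
$(m_L/\mu,m_R/\mu,H/\Gamma)$ converges in law to $(e_1,e_2,G)$, and each moment of
$m_L/\mu$ is bounded. Moreover
\[
\E a_L^2=(1+o(1))\mu^2g(r),\qquad \E a_L^4\le C\varrho^4 .
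\]
There are an absolute constant $c_1>0$ and a sequence $R_b\to\infty$, with $R_b\le b$,
such that
\begin{equation}
Q_{\zeta^0}(u)\le1-c_1\min(1,u^2\varrho^2)\qquad\text{for }|u|\le R_b^2/\mu .
\label{Qzeta}
\end{equation}}

\noindent{\it Proof.} Take $v=1$. By (C1) and (\ref{Selberg}),
\begin{equation}
\Prob(|J|\le t)=\Prob(|G|\le t)+O(t/b+b^{-3}).
\label{small}
\end{equation}
Thus $\Prob(|J|\le t\mu)=(t+o(1))/k$ for fixed $t$, and $m_L/\mu$ tends to $e_1$. Also
$\Prob(m_L>t)$ is at most $e^{-kt/4}$ for $\mu\le t\le2$, and at most $t^{-2k}$ for
$t\ge2$. This bounds the moments.

Condition on $\{m_L>t_1\mu,\ m_R>t_2\mu\}$. The links stay independent, and each is
conditioned on an event of probability $1-O(1/b)$. By (C2) the $s_i$ remain symmetric,
with variance $2w(1+o(1))$ and fourth moment $O(w^2)$. The central limit theorem gives
the joint convergence.

The fourth moment of $a_L$ is controlled by $|a_L|\le\min(m_L,|H|)$. For the second it is
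then enough to find the limit law of $|a_L|/\varrho$. If $\lim r>0$, use (\ref{M}) and
$bT\ll\mu$. If $r\to0$, then $(|H|+T)/\big||A|-|B|\big|\to0$ in probability. Integrating
$\partial_Ha_L=\frac14\sum_{\sigma,\sigma'}\sigma\tanh[(A\sigma+B\sigma'+H)/T]$ from
$H=0$ shows that $|a_L|/\Gamma$ tends to $|G|1_{e_1>e_2}$, in agreement with (\ref{fg}).

Now let $T=0$. On the event $ja_R=0$ a gauge transformation reverses $a_L$ alone. Hence
\[
1-Q_{\zeta^0}(u)\ge\E[\,1-|\cos ua_L|\,;\ ja_R=0\,].
\]
If $\lim r\ge1$, restrict to $\{m_L,m_R<\mu,\ |H|>2\mu\}$, where $j=0$ and $|a_L|=m_L$.
If $\lim r<1$, restrict to $\{m_L>m_R+\mu,\ |H|<\Gamma\}$, where $a_R=0$ and $|a_L|=|H|$.
In both cases the restricted law of $|a_L|/\varrho$ has a limit whose density on $[0,1]$
exceeds an absolute constant. We have $\int_0^1(1-|\cos\omega t|)dt\ge c\min(1,\omega^2)$.
For fixed $R$, the functions $(1-|\cos\omega t|)/\min(1,\omega^2)$ with
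$0<|\omega|\le R^2$ are bounded and equicontinuous on $[0,2]$. So (\ref{Qzeta}) holds for
$|u|\le R^2/\varrho$ and large $b$, with $c_1$ independent of $R$. Letting $R$ grow
sufficiently slowly defines $R_b$. $\square$

\medskip
Set $c_0=\min(1/2,c_1/6)$. The third condition is that $\xi$ can be coupled to a triple
$\xi^*$ such that
\begin{equation}
\E\|\xi-\xi^*\|\le\eta,\qquad
Q_{\xi^*}(u)\le\max\{e^{-c_0wu^2},\tfrac12\}\quad\text{for }|u|\le R_b/\mu .\tag{C3}
\end{equation}
The parameter $\eta$ absorbs the effect of temperature. Note that
\begin{equation}
|\varphi_s(u)|\le Q_{\xi^*}(u)+|u|\eta .
\label{phis}
\end{equation}
We call a law {\it regular} if it satisfies (C1)--(C3) with $\eta\le b^{-3}\sqrt v$. The
Gaussian initial law is regular with $\eta=0$ and any $\Lambda$.

\subsection*{One renormalisation step}

\noindent{\bf Lemma 2.} {\it Fix $z_*>0$, on which the constants may depend. Let $\xi$ be
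regular, with $z\ge z_*$ and $T\le b^{1-3L}\sqrt v$. Then
\begin{equation}
\lambda=(1+o(1))\frac{2\pi p}{b^2}f(r),\qquad
\lambda_h-1=(1+o(1))\,2bp\,\frac{g(r)}{r^2}.
\label{step}
\end{equation}
In particular $\lambda\ge c$ and $\lambda_h\ge1+b^{-D}$. The new link satisfies (C2), and
it satisfies the bound in (C1) for any
$\Lambda'\le\min\{(\Lambda-b^2)\sqrt\lambda,\,b^{L+1}\}$. It satisfies (C3) with
$\eta'=\eta+pbT$, on the doubled range $|u|\le2R_b/\mu'$.}

\medskip\noindent{\it Proof.} Take $v=1$. From $z\ge z_*$ and $p\ge b^2$ we get
\begin{equation}
N:=py\ge cb^2,\qquad y\ge cb^{2-D}.
\label{N}
\end{equation}
The right-hand sides of (\ref{step}) are $\asymp N/b^2$ and $\asymp bNy$. The two lower
bounds will therefore follow from (\ref{step}).

{\it (a) Local law of the middle field.} For fixed $t_1,t_2\ge0$, and uniformly over
intervals $I$ of length $O(\mu)$, we claim that
\begin{equation}
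\Prob(H\in I\,|\,m_L>t_1\mu,\,m_R>t_2\mu)=\Prob(\Gamma G\in I)+o(y).
\label{local}
\end{equation}
For bounded $r$ this is the central limit theorem. For $r\to\infty$, apply
(\ref{Selberg}) with $U=R_b/\mu$ to the conditional characteristic function $\psi$ of
$H$. The moment bounds give $|\psi(u)|\le e^{-c\Gamma^2u^2}$ for $|u|\le c/\sqrt w$, and
$\psi(u/\Gamma)\to e^{-u^2/2}$. Conditioning changes each factor $\varphi_s$ by $O(1/b)$.
So (C3) and (\ref{phis}) give $|\psi|\le e^{-cb}$ for $c/\sqrt w\le|u|\le U$. Since
$U\Gamma$ is at most a power of $b$, the integral in (\ref{Selberg}) is $o(1/\Gamma)$.
The last term there is $O(1/(R_br))$. This proves (\ref{local}). The same proof applies
to the sum over $b-1$ links, and to the sum over half a chain with $\Gamma$ replaced by
$\Gamma/\sqrt2$.

The field from the right half thus falls in any interval of length $\mu$ with probability
at most $Cy$. Conditioning on the left half, we get for each fixed $\ell$
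\begin{equation}
\E[m_L^\ell;\,|H|\le2m_L]\le Cy\,\E[m_L^\ell(1+m_L/\mu)]\le C\mu^\ell y .
\label{tail}
\end{equation}
By (\ref{local}), the laws of $(m_L,m_R,H)/\mu$ and of $(e_1,e_2,rG)$, each divided by
$y$, have the same limit on bounded sets. Since $j^0=0$ unless $|H|\le2\max(m_L,m_R)$,
Eq.~(\ref{tail}) controls the rest. As $bT\ll\mu y$, we obtain
\[
\E j^2=(1+o(1))\mu^2f(r),\qquad \E j^4\le C\mu^4y .
\]
For chain $0$, $\E j_0^4\le C\mu^4$. Since $N\to\infty$, this proves the first formula in
(\ref{step}), and $v'\asymp N\mu^2$. It also gives $\E J'^4=(3+O(1/N))v'^2$.

{\it (b) Smoothness of the coupling.} Put $\tau=t\sqrt{v'}$. For a small constant
$\gamma$ and $|t|\le\gamma/\mu$, the moments just found give
\[
\varphi_{J'}(t)=\exp[-\tau^2/2+O(\tau^4/N)],
\]
with the error term at most $\tau^2/4$ in absolute value. This range contributes
$O(1/N)=O(b^{-2})$ to the integral in (C1).

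Now let $\gamma/\mu\le|t|\le\Lambda-b^2$. For $i\le k$, let $\Omega_i$ be the event that
$|J_i|\le\mu$, that all other links of the chain have $|J|>2\mu$, and that $|H|\le\mu$.
These events are disjoint, and $|j^0|=|J_i|$ on $\Omega_i$. Fix link $i$, with
$|s_i|\le b^{-1/8}\Gamma$. By (a), the conditions involving the other links hold with
probability at least $cy$. By (C2), $\Prob(|s_i|>b^{-1/8}\Gamma)=O(b^{-3/2})$. Therefore
\[
1\pm\varphi_{j^0}(t)\ge cky\,\big\{\E[1\pm\cos tJ;\ |J|\le\mu]-O(b^{-3/2})\big\}.
\]
Replace the indicator of $[-\mu,\mu]$ by its minorant $\chi_-$ with $U=b^2$. The function
$(1\pm\cos tJ)\chi_-(J)$ has $L^1$ norm $O(\mu)$ and Fourier support in
$[-\Lambda,\Lambda]$. By (C1) the expectation is at least
\[
\E[1\pm\cos tG;\ |G|\le\mu]-O(b^{-2})\ge c/b .
\]
Hence $|\varphi_{j^0}(t)|\le1-cy$. The same bound holds for $\varphi_j$, because
$\Lambda bT\ll y$. So $|\varphi_{J'}|\le e^{-cN}$ on this range, whose length in $\tau$
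is at most $2b^{L+1}$. This proves (C1).

{\it (c) Moments of the field.} Let $\Delta=(p-1)\E a_L^2\asymp p\varrho^2$ and
$\alpha=(\E a_{L,0}^4)^{1/4}\le C\min(1,b\sqrt w)$. Here $w=\pi r^2/b^3$, and (\ref{N})
gives $\Delta\ge c\min(r^2,r)$. Treating $r\le1$ and $r\ge1$ separately, we find
\[
\alpha^2+\alpha\sqrt w=O(b^{-1/2})\Delta .
\]
Thus $w'-w=(1+o(1))\Delta$, which by Lemma 1 is the second formula in (\ref{step}).
Minkowski's inequality gives $\E(h_L^{(1)}+a_{L,0})^4\le4w^2+o(w\Delta+\Delta^2)$. Adding
the independent symmetric contributions of the moved chains,
\[
\E h_L'^4\le4w^2+(6+o(1))w\Delta+(3+o(1))\Delta^2\le4w'^2 .
\]

{\it (d) Smoothness of the field.} Define $\xi'^*$ by replacing the first link of chain
$0$ with its companion $\xi^*$, and decimating the moved chains at $T=0$. Then
$\E\|\xi'-\xi'^*\|\le\eta+pbT$. Condition on $(J^*,h_R^*)$, on the other links of chain
$0$, and on all the pairs $(j_i^0,a_{R,i}^0)$ with $i\ge1$. These data determine
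$J'^*$, $h_R'^*$ and $a_{L,0}$. By independence,
\begin{equation}
Q_{\xi'^*}\le Q_{\xi^*}\,Q_{\zeta^0}^{\,p-1}.
\label{Qstep}
\end{equation}
Since $w'-w\le3(p-1)\varrho^2$, Eq.~(\ref{Qzeta}) bounds the last factor by
$\max\{e^{-2c_0(w'-w)u^2},\frac12\}$. This gives (C3) for $|u|\le R_b/\mu$. For
$R_b/\mu<|u|\le R_b^2/\mu$ the last factor suffices by itself: it is at most $\frac12$ if
$r\ge1$, while $w'\le2(w'-w)$ if $r\le1$. Finally $2R_b/\mu'\le R_b^2/\mu$, because
$\lambda\ge c$. $\square$

\subsection*{The paramagnetic basin}

\noindent{\bf Lemma 3.} {\it There is an absolute constant $z_*\in(0,\frac12)$ with the
following property for large $b$. If the flow from the Gaussian initial law is regular at
step $n_*$ and has $z\le z_*$ there, then $v_n\to0$.}

\medskip\noindent{\it Proof.} Take $v_{n_*}=1$, and let $\mu,\Gamma,w,r,\eta$ refer to
step $n_*$. Note that $r\ge1$. All constants in this proof are absolute.

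First, the fields stay spread out forever. At each later step define $\xi^*$ by replacing
only the first link of chain $0$. As in (\ref{Qstep}), neither $\E\|\xi-\xi^*\|$ nor
$Q_{\xi^*}$ increases. For $1/\Gamma\le|u|\le1/\mu$ we have
$|u|\eta=O(1/b)\min(1,wu^2)$, so (\ref{phis}) gives
$|\varphi_s(u)|\le1-c\min(1,wu^2)$ at every step $n\ge n_*$. Using $\chi_+$ with
$U=1/\mu$, the field from half a chain falls in any interval of length $\mu$ with
probability at most
\[
C\mu\int_{|u|\le1/\mu}|\varphi_s|^kdu\le q:=C/r+Ce^{-cb},
\qquad\text{where}\quad pq\le Cz_*b^2+o(1).
\]
Next, $T\ln2\cosh(t/T)=\E|t+TX|$, where $X$ has density $1/(2\cosh^2X)$. By
(\ref{chain}), $j$ is therefore an average of zero-temperature couplings with $H$ shifted
independently. Jensen's inequality and the argument for (\ref{tail}) give
\begin{equation}
v_{n+1}\le\E m_L^2+Cpq\,\E[m_L^2(1+m_L/\mu)] .
\label{decay}
\end{equation}

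It remains to show that weak bonds persist. Let $0<V\le1$ and $t_V=2\sqrt V/(\kappa b)$,
with an absolute constant $\kappa\le\frac14$ fixed below. Say that $W(V)$ holds at step
$n$ if
\[
v_n\le V\quad\text{and}\quad\Prob(|J_n|\le t)\ge\kappa t/\sqrt V\quad
\text{for }t_V\le t\le2\sqrt V .
\]
As in Lemma 1, this implies $\E m_L^\ell\le C(\sqrt V/b)^\ell$ for $\ell=2,3$. By
(\ref{decay}), if $z_*$ is small enough,
\begin{equation}
W(V)\text{ at step }n\quad\Longrightarrow\quad v_{n+1}\le V/2 .
\label{half}
\end{equation}
Put $F_n=\min\{1,b\,\Prob(|J_n|\le t_V)\}$. We claim that $v_{n+1}\le V$ implies
\begin{equation}
\Prob(|J_{n+1}|\le t)\ge\kappa F_n\,t/\sqrt V\qquad\text{for }t_V\le t\le2\sqrt V .
\label{weak}
\end{equation}
Indeed, $|j_0|\le\min|J|$ gives $\Prob(|j_0|\le t)\ge F_n/2$. If $p-1$ is odd, set aside
one moved chain. Chebyshev's inequality and $p\ge b^2$ give $\Prob(|j_1|\le t)\ge\frac12$
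for it. The remaining sum has the law of $Y-Y'$, with $Y,Y'$ independent, identically
distributed and $\E Y^2\le V$. Cutting $[-2\sqrt V,2\sqrt V]$ into cells of length at
most $t$ and using the Cauchy-Schwarz inequality gives
$\Prob(|Y-Y'|\le t)\ge ct/\sqrt V$. Finally, independent symmetric variables obey
$\Prob(|X_1+X_2|\le t)\ge\frac12\Prob(|X_1|\le t)\Prob(|X_2|\le t)$. This proves
(\ref{weak}) and fixes $\kappa$.

By (\ref{small}), $W(1)$ holds at step $n_*$. Since $W(V)$ implies $F_n=1$,
Eqs.~(\ref{half}) and (\ref{weak}) propagate $W(1)$ to all later steps. Now suppose that
$v_n\le V$ for all large $n$. Taking $t=t_V$ in (\ref{weak}) gives
$F_{n+1}\ge\min(1,2F_n)$. Also $F_n>0$, because $|J_n|$ is at most a finite sum of
absolute values of bare couplings. Hence $F_n=1$ eventually. Then $W(V)$ holds
eventually, and so does $v_n\le V/2$. Iterating gives $v_n\to0$. $\square$

\subsection*{Proof of the Theorem}

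{\it Regularity along the flow.} Fix $z_*$ as in Lemma 3, and let $n_*\le\infty$ be the
first step with $z<z_*$. By (\ref{fg}), (\ref{step}) and $p\ge b^2$, there is a constant
$Z\ge1$ such that $z\ge Z$ implies $\lambda\ge2$. Indeed $2\pi f(0)=\pi$ settles small
$r$, and $\lambda\ge cz$ otherwise. Equation (\ref{step}) also gives
\begin{equation}
\frac{\lambda}{\lambda_h-1}\asymp\frac{1+r}{b^3},\qquad\text{and hence}\qquad
z'\ge cb^{-3/2}z .
\label{ratio}
\end{equation}
We show by induction that the law is regular for all $n\le n_*$, with
\[
\Lambda_n=b^L\min(z_n,Z),\qquad\eta_n=npbT .
\]
(If $n_*=0$ there is nothing to prove.) By (\ref{ratio}), $\Lambda_n\ge b^3$. Lemma 2
requires $\Lambda_{n+1}\le(\Lambda_n-b^2)\sqrt\lambda$. If $z_n\ge Z$ this follows from
$\lambda\ge2$. Otherwise $\Lambda_{n+1}\le\Lambda_n\sqrt{\lambda/\lambda_h}$, and it
follows from $\lambda_h\ge1+b^{-D}$ and $b^2/\Lambda_n=O(b^{-D-1})$.

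The variance $v_n$ at least doubles until $z$ first falls below $Z$. Afterwards we use
$v_n\propto z_n^2w_n$, with $z_n\ge z_*$ for $n<n_*$, and $\lambda\ge c$ for the last
step. Altogether $v_n\ge c(1+b^{-D})^n$, so that $n\le Cb^D\sqrt{v_n}$. Since
$T\le b^{-3L}$, both $T\le b^{1-3L}\sqrt{v_n}$ and $\eta_n\le b^{-3}\sqrt{v_n}$ hold.
This closes the induction.

{\it Parts (iii) and (ii).} Consider a step $n<n_*$. If $r\ge b$, Eqs.~(\ref{fg}) and
(\ref{step}) give
\begin{equation}
\lambda=(1+o(1))z,\qquad\lambda_h-1=(1+o(1))z^2/K,\qquad z'=(1+o(1))\Phi(z).
\label{reduced}
\end{equation}
If $r\le b$, then $z\ge cKb^2$ and $\lambda_h\ge cb$, so (\ref{ratio}) gives
$2K\le z'\le z/2$.

For $K\le4-\varepsilon$ we have $\Phi(z)/z\le(K/4)^{1/4}$. So $z$ decreases
geometrically, $n_*$ is finite, and Lemma 3 proves (iii).

Let $K\ge4+\varepsilon$. Choose $\delta\le1/3$ small in terms of $\varepsilon$, so that
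the intervals $I_\pm=[(1-\delta)\lambda_\pm,(1+\delta)\lambda_\pm]$ are disjoint. We have
\[
\frac{z^2}{\Phi(z)^2}-1=\frac{\lambda_+}{K}\Big(1-\frac{\lambda_-}{z}\Big)
\Big(\frac z{\lambda_+}-1\Big),\qquad\frac12\le\frac{\lambda_+}K\le1 .
\]
Hence, uniformly in $K$, $z'\ge(1+c)z$ between the two intervals, and $z'\le(1-c)z$ below
$I_-$ and above $I_+$. The endpoints are included in these statements. Since $\Phi$ is
increasing and $2K$ lies above $I_+$, the flow can neither jump over $I_+$ nor leave it.

Initially $z=\lambda_-h_c/h$. If $h\le(1-\varepsilon)h_c$, the flow starts above $I_-$
and ends in $I_+$, where (\ref{reduced}) gives the stated values. If
$h\ge(1+\varepsilon)h_c$, it starts below $I_-$ and Lemma 3 applies. Each $z_n$ is
continuous in $h$, and the endpoints of $I_-$ are mapped strictly outwards. So the fields
for which the flow first leaves $I_-$ upwards, and those for which it first leaves
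downwards, form two disjoint non-empty open sets. These cannot cover $(0,\infty)$. For
any remaining $h$ the flow stays in $I_-$ forever, and $v_n\to\infty$ as shown above.
This proves (ii).

{\it Part (i).} Let $T=0$ and $I=I_\pm$. Up to an overall scale, a link law is described
by $z$ and by the law $P$ of $(J/\sqrt v,h_L/\sqrt w,h_R/\sqrt w)$. Let $\mathcal K$ be
the set of laws with the link symmetries, unit variances and fourth moments at most $4$.
It is convex, weakly compact and metrisable. Let $\mathcal C\subset\mathcal K$ be defined
by (C1) with $\Lambda=b^L$, and by (C3) with $\eta=0$ on the normalised frequency range
that corresponds to $z=\min I$. This range contains the one needed for any $z\in I$, and
is at most twice as long.

The set $\mathcal C$ contains the Gaussian law. It is closed and convex, because
$Q_\xi(u)$ is the supremum of $|\E[e^{iuh_L}\psi(J,h_R)]|$ over continuous $\psi$ with
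$|\psi|\le1$. Dugundji's theorem \cite{Dugundji} states that a continuous map from a
closed subset of a metric space into a locally convex space has a continuous extension
with values in the convex hull of its image. So there is a continuous
$\Pi:\mathcal K\to\mathcal C$ equal to the identity on $\mathcal C$.

By Lemma 2 the step $(P,z)\mapsto(P',z')$ maps $\mathcal C\times I$ into
$\mathcal K\times(0,\infty)$. It is continuous, because (\ref{RG}) is Lipschitz and the
fourth moments are bounded. Let $[\,\cdot\,]_I$ denote the nearest point of $I$. By the
Schauder-Tychonoff theorem, the continuous map
\[
(P,z)\mapsto\big(\Pi(P'),\ [\,z\pm(z'-z)\,]_I\big)
\]
of the compact convex set $\mathcal C\times I$ into itself has a fixed point. At both
ends of $I_\pm$ the displacement $\pm(z'-z)$ points strictly inwards. The fixed point
therefore has $z'=z$, that is, $\lambda=\lambda_h\ge1+b^{-D}$. Then
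$(b^L-b^2)\sqrt\lambda\ge b^L$, and Lemma 2 shows that $P'\in\mathcal C$. Hence
$P'=\Pi(P')=P$, and $\xi'$ is distributed as $\sqrt\lambda\,\xi$. The stated values follow
from (\ref{reduced}), $z\in I_\pm$, $\lambda_\pm^2/K=\lambda_\pm-1$ and
$\lambda_+\lambda_-=K$. $\square$

\subsection*{The exponent $x$}

Take two replicas at either FP, and add an attraction $\epsilon\,\sigma^1\sigma^2$ at both
ends of every link. It is moved with the fields, but with no random sign, since it is
gauge invariant. By definition $b^x=d\,\E\epsilon'/d\epsilon$ at $\epsilon=0$.

To first order a moved chain contributes $2b\epsilon\,u_L^2$ at its left end, where
$u_L=\frac14\sum_{\sigma,\sigma'}\sigma\,\mathrm{sgn}(A\sigma+B\sigma'+H)$. The value of
$u_L^2$ is $1$ if $|H|<m_L-m_R$, it is $\frac14$ if $|m_L-m_R|<|H|<m_L+m_R$, and it is $0$
elsewhere, apart from the boundaries of these regions. The boundaries carry no mass in
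the limit. The integral of $u_L^2$ over $H$ is $2(m_L-m_R)_++\min(m_L,m_R)$, whose mean is
asymptotic to $3\mu/2$. Part (a) of Lemma 2 then gives
$\E u_L^2=(1+o(1))\,3/(2\sqrt{2\pi}\,r)$. Chain $0$ contributes at most $2b\epsilon$.
Therefore
\[
b^x=(1+o(1))\frac{3bp}{\sqrt{2\pi}\,r}=(1+o(1))\frac{3}{4\pi}\,z\,b^3 ,
\]
which is the entry of Table~\ref{Tab}.

\end{document}
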